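# The Lowest Bi-local Mean Field of One Dimensional Fermions with $1/r^2$ Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bi-local mean field energy of spinless fermions with the potential $g/r^2$ is minimized over all Slater determinants, with no assumption of homogeneity or periodicity. For every attraction at which the model is stable, the Fermi sea is proved to be the unique minimum. For every repulsion a density wave lies lower. At unit density its energy gain is $8\pi^2e^{-5-4/g}(1+O(\sqrt g))$ for small $g$, and the minimal energy is $\pi^2g/6+\pi^2\sqrt{g/15}+o(\sqrt g)$ for large $g$. Both formulas are established by matching upper and lower bounds.

&nbsp;

The $1/r^2$ gas of Calogero and Sutherland [1] is a natural test of many body methods, because its ground state is known. Its exponents were predicted by conformal field theory [2], its correlation functions were computed at rational coupling [3], and rigorous asymptotics at general coupling are now available [4]. Ishikawa and Maeda [5] used it to test a bi-local mean field theory. They took the Fermi sea as the stationary point and estimated the energy and the exponents from linearized fluctuations. They did not examine whether this stationary point is the lowest one.

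That question is the unrestricted Hartree-Fock problem. It has been solved for some lattice systems, such as the half filled Hubbard model [6], but much less is known for continuum gases. Overhauser [7] found the instability of the Fermi sea. For the electron gas, a trial state [8] and the lower bound of Gontier, Hainzl and Lewin [9] show that the gain is exponentially small, but their exponents differ. The Fermi sea is known to be the minimum in a weak coupling scaling where the finite size gap dominates the interaction [10].

Here we solve this problem for the $1/r^2$ gas on the whole attractive side, and sharply at both ends of the repulsive side. At weak repulsion we obtain the prefactor of the gain as well as its exponent.

We set $2m=1$ and put an odd number $N$ of fermions on a ring of length $L=N$, so that $p_F=\pi$. Other densities follow by scaling. The Hamiltonian is
$$
H=-\sum_j\partial_j^2+g\sum_{i<j}V(x_i-x_j),\qquad V(r)=\sum_{n\in\mathbb Z}\frac1{(r+nL)^2}.\tag{1}
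$$
It is bounded below only for $g\ge-1/2$, and its exact energy density [1] is
$$
e_{ex}=\frac{\pi^2}{12}\big(1+\sqrt{1+2g}\big)^2 .
$$
A bi-local mean field is a projector $U(x,y)=\sum_{l=1}^N\phi_l(x)\overline{\phi_l(y)}$ built from orthonormal orbitals in $H^1$. Its density is $\rho(x)=U(x,x)$ and its energy is
$$
E(U)=T+gW,\qquad T=\sum_l\int|\phi_l'|^2,\qquad W=\frac12\iint V(x-y)\{\rho(x)\rho(y)-|U(x,y)|^2\}.\tag{2}
$$
By Hardy's inequality $E$ is continuous in $H^1$. In proving inequalities we may therefore take the orbitals to be trigonometric polynomials with $\rho>0$. For $g\ge0$ a minimizer exists by compactness.

The Fermi sea $U_0$ has $T=W=T_0\equiv\frac{\pi^2}3(N-N^{-1})$, so its energy density tends to $e_0=\frac{\pi^2}3(1+g)$. The decoupling of Ref. [5] gives weight $1/2$ to both the direct and the exchange term. Its stationary energy is thus Eq.(2) with $g$ replaced by $g/2$, and our results apply to it after that replacement.

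Let $e(g)$ be any limit point of $N^{-1}\inf_UE(U)$ as $N\to\infty$. We prove three statements.

**(A)** For every odd $N$ and every $U$,
$$
W-T_0\le\frac{23}{2\sqrt{42}}\,(T-T_0).\tag{3}
$$
The constant is below $16/9$. Hence $U_0$ is the unique minimizer for $-9/16\le g\le0$, which includes all stable attractive couplings.

**(B)** For every $g>0$ one has $e(g)<e_0$. As $g\to0^+$,
$$
e_0-e(g)=8\pi^2e^{-5}\,e^{-4/g}\,\{1+O(\sqrt g)\}.\tag{4}
$$

**(C)** As $g\to\infty$,
$$
e(g)=\frac{\pi^2}6g+\frac{\pi^2}{\sqrt{15}}\sqrt g+o(\sqrt g).\tag{5}
$$

&nbsp;

***(A) Attractive coupling*** — We use three non-negative quantities which vanish on $U_0$:
$$
t=T-T_0,\qquad\Theta=\frac{\pi^2}3\int(\rho^3-1),\qquad D=\frac\pi2\int\rho\,|p|\rho=\frac14\iint V(x-y)\{\rho(x)-\rho(y)\}^2 .
$$
Here $p=-i\partial_x$. Note that $t=0$ only for $U=U_0$.

(i) *An exact identity.* Let $\Phi$ be the column vector of orbitals and $M=\Phi\Phi^\dagger$. Let $K(r)=\frac\pi L\cot\frac{\pi r}L$. Principal value convolution with $K$ is the multiplier $-i\pi\,\mathrm{sgn}\,p$. Put
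$$
h=K*M,\qquad f=\mathrm{tr}\,h=K*\rho,\qquad Y=\Phi'+h\Phi-f\Phi .
$$

The Fermi sea wave function is proportional to $\psi_0=\prod_{i<j}\sin\frac\pi L(x_i-x_j)$. For the normalized determinant $\psi$ of the orbitals, $\psi/\psi_0$ is smooth, and partial integration gives
$$
t=N\Big\|\Big(\partial_1-\sum_{i>1}K(x_1-x_i)\Big)\psi\Big\|^2 .
$$
Write $\sqrt N\psi=\sum_l\phi_l(x_1)\psi_l$, where the signed minors $\psi_l$ are orthonormal. The matrix element of $\sum_{i>1}K(x-x_i)$ between $\psi_l$ and $\psi_k$ is $f(x)\delta_{lk}-h_{lk}(x)$. Projecting on the $\psi_l$ therefore gives
$$
\|Y\|^2\le t.\tag{6}
$$

The matrix $\pi M+ih$ has no negative frequencies, and by orthonormality its mean is $\pi/L$ times the unit matrix. Thus $\int\mathrm{tr}(\pi M+ih)^3=\pi^3N/L^2$. We take the real part and use $\mathrm{tr}M^3=\rho^3$. Treating $\pi\rho+if$ in the same way, we get
$$
\|h\Phi\|^2=\Theta+T_0,\qquad\|f\Phi\|^2=\Theta .
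$$
The scalar form of this argument is familiar from collective field theory and the continuum Calogero-Moser equation [11].

Since $h'=\pi|p|M$, we also have
$$
2\,\mathrm{Re}\langle\Phi',h\Phi\rangle=\int\mathrm{tr}(hM')=-\frac12\iint V\,\mathrm{tr}\{M(x)-M(y)\}^2=-2(W+D).
$$
Expanding both sides of $\|\Phi'+h\Phi\|^2=\|Y+f\Phi\|^2$ now yields
$$
W-T_0+D=\tfrac12\big(t-\|Y\|^2\big)-\mathrm{Re}\langle Y,f\Phi\rangle.\tag{7}
$$

To use Eq.(7) we need the bound
$$
\Theta\le t+\sqrt{42}\,D.\tag{8}
$$
This is a Lieb-Thirring inequality with the exact semiclassical constant. Inequalities with a local gradient correction are known [12], but such a correction is not controlled by $D$. We prove Eq.(8) in the next three steps.

(ii) *A bound containing a free function.* Let $\sigma>0$ be smooth and periodic, and put $w=\sigma'/2\sigma$. We apply the argument of Berezin and of Li and Yau [13] in the Liouville coordinate $ds=\sigma dx$, which has period $S=\int\sigma$. For $\chi_l=\sqrt\sigma\,e^{i\vartheta x}\phi_l$,
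$$
\int\big(|\partial_s\chi_l|^2-\pi^2|\chi_l|^2\big)ds=\int\big\{|\phi_l'+i\vartheta\phi_l|^2+(w^2-w'-\pi^2\sigma^2)|\phi_l|^2\big\}dx .
$$
Expand $\chi_l$ in the waves $S^{-1/2}e^{ik_js}$, where $k_j=(2\pi j+\vartheta L)/S$. By Bessel's inequality for the $\phi_l$, the squared coefficients of one wave, summed over $l$, are at most $S^{-1}\int\sigma^3dx$. The sum of the left sides is therefore at least
$$
-S^{-1}\sum_j(\pi^2-k_j^2)_+\int\sigma^3dx .
$$
We average over $|\vartheta|\le\pi/L$. The last expression becomes $-\frac{2\pi^2}3\int\sigma^3$, and the twisted kinetic energy becomes $t+\pi^2N/3$. Hence
$$
\Theta-t\le B(\sigma)+\int\rho\,(w^2-w'),\qquad B(\sigma)=\frac{\pi^2}3\int(\rho-\sigma)^2(\rho+2\sigma).\tag{9}
$$

(iii) *Choice of $\sigma$.* We minimize the coercive functional
$$
J(\sigma)=B(\sigma)+3\int\{(\sqrt\sigma)'\}^2
$$
over $\sqrt\sigma\in H^1$. The minimizer is not zero, because $J(1)<J(0)$. It satisfies $(\sqrt\sigma)''=-\nu\sigma(\rho-\sigma)\sqrt\sigma$ with $\nu=2\pi^2/3$. By uniqueness for this equation it has no zeros, so it is smooth and positive, and
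$$
w'+w^2=-\nu\sigma(\rho-\sigma).
$$
Multiplying by $\sigma$ and by $w^2/\sigma$ and integrating, we find
$$
\nu\int\sigma^2(\rho-\sigma)=\int\sigma w^2,\qquad\nu\int(\rho-\sigma)w^2=-\frac53\int\frac{w^4}\sigma\le0 .
$$
It follows that
$$
\int\rho(w^2-w')=\nu\int\rho\sigma(\rho-\sigma)+2\int\rho w^2\le\nu\int\sigma(\rho-\sigma)^2+3\int\sigma w^2\le J(\sigma).
$$
With Eq.(9) this gives
$$
\Theta-t\le2\min J.\tag{10}
$$

(iv) *A trial function for $J$.* Let $u(x,y)$, $y>0$, be the Poisson integral of $\rho$. Over one period, $\iint u_x^2=\iint u_y^2=D/\pi$. The Poisson kernel shows that $y|\nabla u|\le u$, and that $yu$ increases from $0$ to $\infty$ with positive derivative. For $z>0$ define $y_z(x)$ by $yu=z$, and put $\sigma_z=u(x,y_z)=z/y_z$.

We claim that at each $x$
$$
\tfrac13(\rho-\sigma_z)^2(\rho+2\sigma_z)\le2z\int_0^{y_z}u_y^2\,dy.\tag{11}
$$
The Schwarz inequality gives $z\int_0^{y_z} u_y^2\ge\sigma_z(\rho-\sigma_z)^2$, which suffices when $\rho\le4\sigma_z$.

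When $\rho>4\sigma_z$, let $\bar u(y)$ follow the straight line from $(0,\rho)$ to its point of tangency $y=2z/\rho$ with the curve $z/y$, and then follow that curve up to $y_z$. This convex function has the same end values as $u$, and $u\le\bar u$ wherever $\bar u''>0$. Hence
$$
z\int u_y^2\ge z\int\bar u_y^2-2z\int\bar u''(u-\bar u)\ge\frac{\rho^3}6-\frac{\sigma_z^3}3,
$$
and Eq.(11) follows again. Integrating it over $x$ gives $B(\sigma_z)\le2\pi zD$.

For the gradient term put $\beta=1+yu_y/u>0$. Then $\sigma_z'=u_x/\beta$, and $dz=u\beta\,dy$ at fixed $x$. The bound $y|\nabla u|\le u$ says that $X=(yu_x/u)^2\le\beta(2-\beta)$. It implies
$$
X/\beta\le\tfrac32X+2(1-\beta)^2 .
$$
This is trivial for $\beta\ge2/3$, and otherwise follows from $(2-\beta)(1-\frac32\beta)\le2(1-\beta)^2$. Thus
$$
\int_0^\infty dz\int\frac{\sigma_z'^2}{4\sigma_z}dx=\frac14\iint\frac{u_x^2}\beta\le\frac14\iint\Big(\frac32u_x^2+2u_y^2\Big)=\frac{7D}{8\pi}.
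$$
Averaging over $0<z<z_0$ gives $\min J\le\{\pi z_0+21/(8\pi z_0)\}D$. The best $z_0$ gives $\sqrt{21/2}\,D$, and Eq.(10) becomes Eq.(8).

Now put $\Theta'=t+\sqrt{42}D$, which bounds both $t$ and $\Theta$. The right side of Eq.(7) is at most $\frac12(t-\|Y\|^2)+\|Y\|\sqrt{\Theta'}$ in absolute value. This expression increases with $\|Y\|$ in the range allowed by Eq.(6), so
$$
|W-T_0+D|\le\sqrt{t\,(t+\sqrt{42}\,D)}.\tag{12}
$$
The maximum of $\sqrt{t(t+\sqrt{42}D)}-D$ over $D$ is $(\sqrt{42}/4+1/\sqrt{42})\,t$. This proves Eq.(3).

&nbsp;

***(B) Weak repulsion*** — For a Hermitian operator $A$ write $A_q(k)=\langle k+\frac q2|A|k-\frac q2\rangle$. The symmetric bilinear form belonging to $W$ is
$$
W(A,A')=\frac\pi{2L}\sum_{q,k,k'}\big(|k-k'|-|q|\big)\,\mathrm{Re}\,\overline{A_q(k)}A'_q(k').\tag{13}
$$
It is non-negative when $A,A'\ge0$. Indeed, for $|a\rangle\langle a|$ and $|b\rangle\langle b|$ it equals $\frac14\iint V|a(x)b(y)-a(y)b(x)|^2$.

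With $\delta=U-U_0$, which has zero trace, Eq.(13) gives
$$
E(U)-E(U_0)=\mathrm{Tr}\,\xi\delta+gW(\delta,\delta)+O(g/L),\tag{14}
$$
$$
\xi(p)=p^2-\pi^2+g\{\Sigma(p)-\pi^2\},\qquad\Sigma(p)=\begin{cases}(p^2+\pi^2)/2,&|p|\le\pi,\\ \pi|p|,&|p|>\pi.\end{cases}
$$
The derivative $\xi'$ is Lipschitz, and the Fermi velocity is $v=\xi'(\pi)=(2+g)\pi$.

Both bounds will involve, for small $\mu>0$, the integral
$$
I(\mu)=\int_{-1}^1\frac{(1-|y|)^2}{\sqrt{y^2+\mu^2}}dy=2\ln\frac2\mu-3+O(\mu).\tag{15}
$$
Both will also use, for bounded $k,k'$ and $q$ near $2\pi$, the decomposition
$$
q-|k-k'|=\frac{(q-|k|)(q-|k'|)}q+O\big(\sqrt{|kk'|}\big).\tag{16}
$$
It holds because $0\le|k|+|k'|-|k-k'|\le2\sqrt{|kk'|}$.

*Upper bound.* Let $R=\sqrt{y^2+\mu^2}$, and define $0<\theta(y)\le\pi/4$ by $\cos2\theta=|y|/R$. Put
$$
a(y)=(1-|y|)\sin\theta(y),\qquad c(y)=\sqrt{1-a(y)^2-a(1-|y|)^2}.
$$
Replace each occupied plane wave $|p\rangle$, where $p=2\pi y-\pi$ and $0<y<1$, by
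$$
c(y)|p\rangle+a(y)|p+2\pi\rangle+a(1-y)|p-2\pi\rangle .
$$
These orbitals are orthonormal, and $\delta_{\pm2\pi}(2\pi y)=a(y)c(y)$ for $|y|<1$. We evaluate Eq.(14) per unit length as $L\to\infty$.

For $|k|\le2\pi$ we have $\xi(|k|+\pi)-\xi(|k|-\pi)=2v|k|-gk^2/2$. We also have $|y|\sin^2\theta=\{\mu^2-(R-|y|)^2\}/4R$ and $\int_{\mathbb R}(R-|y|)^2dy/R=\mu^2$. The first term of Eq.(14) is therefore at most
$$
4\pi v\int_{-1}^1|y|a^2dy=\pi v\mu^2\{I-1+O(\mu)\}.
$$

Since $\int a^2=O(\mu)$, the channels $q=0,\pm4\pi$ contribute $O(\mu^2)$ to $W(\delta,\delta)/L$. Since $\int\sqrt{|y|}\,a=O(\mu)$, Eq.(16) shows that the channels $q=\pm2\pi$ contribute
$$
-2\pi^2\Big\{\int_{-1}^1(1-|y|)\,ac\,dy\Big\}^2+O(\mu^2).
$$
The integral is at least $\mu I/2-O(\mu^2)$. This follows from $c(y)\ge\cos\theta(y)-\sqrt2\sin^2\theta(1-|y|)$ and $\sin\theta\cos\theta=\mu/2R$. Altogether
$$
e(g)-e_0\le2\pi^2\mu^2\Big\{\Big(1+\frac g2\Big)(I-1)-\frac g4I^2+O(g)+O\big((1+g)\mu I\big)\Big\},\tag{17}
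$$
with absolute constants in the errors.

For any fixed $g>0$ this is negative when $\mu$ is small, so $e(g)<e_0$. For small $g$ we choose $I=4/g+2$, that is $\mu=2e^{-5/2-2/g}(1+O(g))$. The right side is then $-2\pi^2\mu^2(1+O(g))$, which is one half of Eq.(4).

*Lower bound.* Following Ref. [9] we regard $\delta$ as a two body wave function. That idea alone does not give the prefactor, because it discards the Pauli constraints on $\delta$. We recover what is needed by removing the high momentum block through positivity, and by completing a square with a gapped weight.

Below, $c$ and $C$ are positive absolute constants, $g$ is small, and $L\to\infty$ at fixed $g$. Define $\mu$ and $\Delta$ by
$$
I(\mu)=\frac4g+2-C_1\sqrt g,\qquad\Delta=2\pi v\mu.\tag{18}
$$
The constant $C_1$ is fixed later. The other constants do not depend on it once $g$ is small enough.

Let $P$ project on $|p|\le\Lambda=\pi+\sqrt g$. Put $\eta=(1-P)U(1-P)\ge0$ and $\delta'=\delta-\eta$. Then
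$$
2\delta'+\eta=(1+P)U(1+P)-2PUP-2U_0\ge-4P .
$$
Positivity of $W$ and Eq.(13) give
$$
W(\delta,\delta)-W(\delta',\delta')=W(2\delta'+\eta,\eta)\ge-4W(P,\eta)\ge-4\pi\,\mathrm{Tr}|p|\eta .
$$
For a lower bound we may thus replace $W(\delta,\delta)$ by $W(\delta',\delta')$ in Eq.(14), provided that we replace $\xi$ by
$$
\tilde\xi=\xi-4\pi g|p|(1-P).
$$
Outside $P$ we have $\xi\ge\sqrt g|p|$, so $\tilde\xi=\xi\,(1+O(\sqrt g))$.

Put $\varepsilon=(\tilde\xi^2+\Delta^2)^{1/2}$ and $b=\frac12(\mathrm{sgn}\,\tilde\xi-\tilde\xi/\varepsilon)$. From $U^2=U$ we obtain the identity
$$
\mathrm{Tr}\,\tilde\xi\delta=\mathrm{Tr}\,\varepsilon(\delta-b)^2-\sum_p\frac{(\varepsilon-|\tilde\xi|)^2}{4\varepsilon}.\tag{19}
$$
The last sum comes from the two Fermi points. Per unit length it tends to
$$
\frac{\Delta^2}{4\pi v}(1+O(g))=2\pi^2\mu^2(1+O(g)).\tag{20}
$$
By Eqs.(15) and (18), this is the right side of Eq.(4). It remains to show that the other terms cannot lower the energy appreciably.

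Let $\alpha=\delta'-Pb$. Its matrix elements equal those of $\delta-b$, except that they vanish when both momenta lie outside $P$. Hence
$$
\mathrm{Tr}\,\varepsilon(\delta-b)^2\ge\frac12\sum_{q,k}\omega_q(k)|\alpha_q(k)|^2,\qquad\omega_q(k)=\varepsilon(k+\tfrac q2)+\varepsilon(k-\tfrac q2).
$$
Moreover $\alpha_q$ is supported in $\Omega_q=\{k:\min_\pm|k\pm q/2|\le\Lambda\}$, a set of bounded length. Write $\int$ for $\frac{2\pi}L\sum_{k\in\Omega_q}$. We claim that
$$
\frac g2\iint\big(|q|-|k-k'|\big)\overline{\alpha_q(k)}\alpha_q(k')\le(1-g\,\mathbf 1_{q=0})\int\omega_q|\alpha_q|^2.\tag{21}
$$

It is enough to treat $q\ge0$. In each case below, the Schwarz inequality reduces Eq.(21) to a strict bound on an explicit sum. For $q\le4\pi$ and fixed $g$ the summands have uniformly bounded variation, so these sums may be replaced by integrals. We put $d(p)=\big||p|-\pi\big|$ and note that $\varepsilon(p)\ge c\,d(p)(1+|p|)$.

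(i) $|q-2\pi|\le g^2$: Here $|k|\le2\pi+2\sqrt g$. The remainder in Eq.(16) contributes at most
$$
Cg\Big(\int\sqrt{|k|}\,|\alpha_q|\Big)^2\le Cg\int|k|^{3/2}|\alpha_q|^2 .
$$
It therefore suffices to prove
$$
\int\frac{(q-|k|)^2}{q\,(\omega_q-Cg|k|^{3/2})}<\frac2g.\tag{22}
$$
The triangle inequality gives $\omega_q^2\ge\{\tilde\xi(k+\frac q2)-\tilde\xi(k-\frac q2)\}^2+4\Delta^2$. With $\xi$ in place of $\tilde\xi$, the bracket is $2vk\{1+O(g^2+g|k|)\}$. The change from $\xi$ to $\tilde\xi$ is $O(g)$, and is absent for $|k|\le\sqrt g/2$. Thus
$$
\omega_q-Cg|k|^{3/2}\ge2\sqrt{v^2k^2+\Delta^2}\,\Big\{1-Cg^2-Cg\sqrt{|k|}-\frac{Cg}{|k|}\mathbf 1_{|k|>\sqrt g/2}\Big\}.
$$
Since $\ln(1/\Delta)=O(1/g)$, the three corrections change the integral by $O(g)$, $O(g)$ and $O(\sqrt g)$. Setting $q=2\pi$ and restricting to $|k|\le2\pi$ costs $O(g)$. The left side of Eq.(22) is then at most
$$
\frac\pi vI(\mu)+C\sqrt g=\frac2g-\Big(\frac{C_1}{2+g}-C\Big)\sqrt g .
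$$
We fix $C_1$ so that the last bracket is positive.

(ii) $0\le q\le g^2$: The function $|k-k'|$ differs from $\pi(1-\mathrm{sgn}\,k\;\mathrm{sgn}\,k')$ by at most $d(k)+d(k')$. The constant kernel $q-\pi$ is non-positive and may be dropped. The double integral in Eq.(21) is then at most
$$
\pi\Big\{\int\Big(1+\frac d\pi\Big)|\alpha_q|\Big\}^2\le\Big(\pi\int\frac1{\omega_q}+C\Big)\int\omega_q|\alpha_q|^2,
$$
where we used $\omega_q\ge c\,d$. By $1/(x+y)\le(1/x+1/y)/4$,
$$
\int\frac1{\omega_q}\le\frac12\int_{|p|\le\Lambda+g^2}\frac{dp}{\varepsilon(p)}=\frac1v\Big\{\ln\frac1\mu+\ln\frac{\sqrt g}\mu+O(1)\Big\}.
$$
The second logarithm is shortened because $\Lambda-\pi=\sqrt g$. The left side of Eq.(21) is thus at most $\{1+\frac g8\ln g+O(g)\}\int\omega_q|\alpha_q|^2$. The factor is below $1-g$ for small $g$.

(iii) All other $q$: The kernel is bounded by $C(1+q)$. For $q\le4\pi$ we have $d(k+\frac q2)+d(k-\frac q2)\ge g^2$, so $\int1/\omega_q\le C\ln(1/g)$. For $q>4\pi$ we have $\omega_q\ge cq^2$. In both cases the left side of Eq.(21) is at most $Cg\ln(1/g)\int\omega_q|\alpha_q|^2$. This completes the proof of Eq.(21).

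Finally we estimate the terms containing $b$,
$$
W(\delta',\delta')-W(\alpha,\alpha)=\sum_{|k|\le\Lambda}F(k)\{\alpha_0(k)+\tfrac12b(k)\},\qquad F(k)=\frac\pi L\sum_{|p|\le\Lambda}|k-p|\,b(p).
$$
On $P$, the function $b$ is odd in $\xi$ and $|b|\le\min(1,\Delta^2/\xi^2)$. Near each Fermi point, $|k-p|\,|dp/d\xi|$ is Lipschitz in $\xi$. As $L\to\infty$, the region $|\xi|\le\sqrt g$ therefore contributes $O(\Delta^2\ln(1/\Delta))$ to $F$, and the rest contributes $O(\Delta^2/\sqrt g)$. Hence $|F|\le C\Delta^2/g$.

We now use
$$
g\Big|\sum F\alpha_0\Big|\le\frac g2\sum\omega_0|\alpha_0|^2+\frac g2\sum\frac{F^2}{\omega_0}.
$$
The first term is absorbed by the margin at $q=0$ in Eq.(21). The second term and $g\sum Fb$ are $O(L\Delta^3)$. Collecting Eqs.(14) and (19)–(21), we get
$$
e(g)-e_0\ge-2\pi^2\mu^2(1+O(g)),
$$
with $\mu$ given by Eq.(18). This proves Eq.(4).

*Size of the density wave.* If $\rho$ is constant, then $f=0$, and Eqs.(6) and (7) give $W\ge T_0$. So for every $g>0$ and large $N$, no minimizer has constant density.

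At weak coupling the modulation can be measured. The gain $G(g)=\{E(U_0)-\min E\}/N$ is convex in $g$, and the value $s=(T_0-W)/N$ at any minimizer is a subgradient. Apply Eq.(4) at $g$ and $g\pm\kappa g^2$, and let $\kappa\to0$ after $g\to0$. This gives $s=4g^{-2}G\,(1+o(1))$. Since $t\le gsN$, Eq.(12) forces $D=sN(1+O(\sqrt g))$. Every minimizer therefore satisfies
$$
\frac DN=\frac{32\pi^2}{g^2}\,e^{-5-4/g}\,(1+o(1))\tag{23}
$$
as $N\to\infty$ and then $g\to0$. This is the value of $D/N$ for the density $1+8g^{-1}e^{-5/2-2/g}\cos2p_Fx$.

&nbsp;

***(C) Strong repulsion*** — Put $\ell=g^{-1/4}$. For the upper bound we use Wigner's crystal of independent oscillators [14]. Take the orbitals $\ell^{-1/2}\phi((x-j)/\ell)$, $j=1,\dots,N$, with $\phi$ smooth, real, even, normalized and of compact support. For large $g$ they do not overlap, and a Taylor expansion gives
$$
\frac EN\le\frac{\pi^2}6g+\sqrt g\int\{\phi'^2+6\zeta(4)s^2\phi^2\}ds+O(1).
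$$
The infimum of the integral is $\sqrt{6\zeta(4)}=\pi^2/\sqrt{15}$.

For the lower bound we must show that a determinant cannot reproduce the correlated motion of phonons, which has lower energy. Take any sequence of minimizers with $g\to\infty$ and $N\ge g$.

Let $P_n$ be the distribution of the distance from a uniformly chosen particle to its $n$-th successor on the ring. Its mean is $n$, and $W/N=\frac12\sum_{n=1}^{N-1}\int V\,dP_n$, where the terms $n$ and $N-n$ are equal. Both $V$ and $V-r^{-2}$ are convex on $(0,L)$. Jensen's inequality gives, for any fixed $n_0$,
$$
\frac WN\ge\frac{\pi^2}6\Big(1-\frac1{N^2}\Big)+\sum_{n\le n_0}\int\frac{(r-n)^2(2r+n)}{n^3r^2}\,dP_n .
$$
By the upper bound, $\ell^2T/N$ is bounded and the distributions of $(r-n)/\ell$ are tight. Along a subsequence they converge, for every $n$, to probability measures $\nu_n$. Their second moments $m_n$ satisfy
$$
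\infty>\liminf\ \ell^{-2}\Big(\frac WN-\frac{\pi^2}6\Big)\ge\sum_{n\ge1}\frac{3m_n}{n^4}.\tag{24}
$$

For a determinant,
$$
A(r)\equiv\frac1N\int\rho(x)\rho(x+r)dx=\sum_nP_n(r)+\frac1N\int|U(x,x+r)|^2dx .
$$
The last term has total mass one. Since $W/N$ is bounded, $\sum_nP_n$ has mass $O(Q^2\ell^2)$ in $|r|\le Q\ell$ for each fixed $Q$. Along a further subsequence, $\ell A(\ell s)ds$ therefore converges vaguely to a measure $\nu_0$ of mass at most one.

For $\lambda\ge0$, the function $\chi(s)=(1-|s|/Q)_+e^{-\lambda s^2}$ has a non-negative Fourier transform, and so does $A$. Hence
$$
\int\chi\Big(\frac{r-n}\ell\Big)A\,dr\le\int\chi\Big(\frac r\ell\Big)A\,dr .
$$
We use $A\ge P_n$ on the left, pass to the limit, and let $Q\to\infty$. This gives $\int e^{-\lambda s^2}d\nu_n\le\int e^{-\lambda s^2}d\nu_0$. At $\lambda=0$ it shows that $\nu_0$ has mass one. Letting $\lambda\to0$ then shows that its second moment obeys
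$$
m_0\le m_n\qquad(n\ge1).\tag{25}
$$

It remains to relate $m_0$ to the kinetic energy. Let $\varphi(s)$ equal one for $|s|\le Q$ and fall linearly to zero at $|s|=Q+1$. Put $Z=\int\varphi^2$, $\varphi_z(x)=\varphi((x-z)/\ell)$ and $\rho_z=\varphi_z^2\rho$. Define
$$
n_z=\int\rho_z,\qquad w_z=\iint(x-y)^2\rho_z(x)\rho_z(y),\qquad\tau_z=\int\{(\sqrt{\rho_z})'\}^2,
$$
and write $\langle\cdot\rangle=(\ell ZN)^{-1}\int dz$. The uncertainty relation reads $\tau_zw_z\ge n_z^3/2$, so
$$
\langle\tau\rangle\langle w\rangle\ge\tfrac12\langle n^{3/2}\rangle^2.\tag{26}
$$
The inequality $T\ge\int\{(\sqrt\rho)'\}^2$ [15] gives $\ell^2\langle\tau\rangle\le\ell^2T/N+1/Q$. With $k_Q=Z^{-1}\varphi^2*\varphi^2\le1$ we have
$$
\ell^{-2}\langle w\rangle\to\int s^2k_Q\,d\nu_0\le m_0,\qquad\langle n^2\rangle\to\int k_Q\,d\nu_0 .
$$

To pass from $n^2$ to $n^{3/2}$, let
$$
\pi_z=\iint\varphi_z(x)^2\varphi_z(y)^2\{\rho(x)\rho(y)-|U(x,y)|^2\}\ge0 .
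$$
Since $\int|U(x,y)|^2dy=\rho(x)$, we have $n_z^2-n_z\le\pi_z$. Considering $n_z\le1$ and $n_z>1$ separately, we get $n_z^{3/2}\ge n_z^2-\pi_z$. Also $\langle\pi\rangle=\sum_n\int k_Q(r/\ell)\,dP_n\to0$.

We insert these facts in Eq.(26) and let $Q\to\infty$, so that $k_Q\to1$. The result is $\liminf\ell^2T/N\ge1/(2m_0)$. Together with Eqs.(24) and (25),
$$
\liminf\ g^{-1/2}\Big(\frac EN-\frac{\pi^2}6g\Big)\ge\frac1{2m_0}+3\zeta(4)m_0\ge\frac{\pi^2}{\sqrt{15}} .
$$
This proves Eq.(5).

&nbsp;

We can now compare with the exact energy. It equals $\frac{\pi^2}3(1+g-\frac14g^2+\cdots)$ at small $g$, and $\frac{\pi^2}6g+\pi^2\sqrt{g/18}+O(1)$ at large $g$. The leading relative errors are as follows.

| Energy | $g\to0^+$ | $g\to\infty$ |
|---|---|---|
| Stationary value $\frac{\pi^2}3(1+\frac g2)$ of Ref. [5] | $-g/2$ | $-\sqrt{2/g}$ |
| Fermi sea, $e_0$ | $g^2/4$ | $1$ |
| Lowest mean field, $e(g)$ | $g^2/4$ | $(\sqrt{12/5}-\sqrt2)/\sqrt g\approx0.135/\sqrt g$ |

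No Slater determinant can improve on the last line.

In summary, the homogeneous mean field is the global minimum throughout the stable attractive range, where the mean field correlation functions are therefore exactly those of free fermions. For the repulsive couplings considered in Ref. [5] it is never the minimum. The energy it misses is given by Eq.(4) at weak coupling, and grows to half of $e_0$ at strong coupling. These results concern the mean field theory without pairing fields, and the exact ground state remains homogeneous. We have not found a closed form for $e(g)$ at intermediate repulsion, nor proved that the minimizers for $g>0$ are exactly periodic.

## References

[1] F. Calogero, J. Math. Phys. **10** (1969) 2191; B. Sutherland, J. Math. Phys. **12** (1971) 246; Phys. Rev. **A4** (1971) 2019.

[2] N. Kawakami and S.-K. Yang, Phys. Rev. Lett. **67** (1991) 2493.

[3] Z. N. C. Ha, Nucl. Phys. **B435** (1995) 604.

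[4] T. Assiotis, arXiv:2610.13484; R. Chhaibi, P.-L. Méliot, J. Najnudel and A. Nikeghbali, arXiv:2611.02205.

[5] K. Ishikawa and N. Maeda, "A Mean Field Analysis of One Dimensional Quantum Liquid with Long Range Interaction", preprint EPHOU-93-002 (1993).

[6] V. Bach, E. H. Lieb and J. P. Solovej, J. Stat. Phys. **76** (1994) 3.

[7] A. W. Overhauser, Phys. Rev. Lett. **4** (1960) 462; Phys. Rev. **128** (1962) 1437.

[8] F. Delyon, B. Bernu, L. Baguet and M. Holzmann, Phys. Rev. **B92** (2015) 235124.

[9] D. Gontier, C. Hainzl and M. Lewin, Phys. Rev. **A99** (2019) 052501, arXiv:1811.12461.

[10] N. Benedikter, P. T. Nam, M. Porta, B. Schlein and R. Seiringer, arXiv:2005.08933, Theorem A.1.

[11] I. Andrić, A. Jevicki and H. Levine, Nucl. Phys. **B215** (1983) 307; P. Gérard and E. Lenzmann, Comm. Pure Appl. Math. **77** (2024) 4008.

[12] P. T. Nam, J. Funct. Anal. **274** (2018) 1739; R. Seiringer and J. P. Solovej, J. Funct. Anal. **285** (2023) 110129. A sharp gradient-corrected inequality on the line is due to Carvalho Corso and Garrigue (2026), as reported in arXiv:2612.37724.

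[13] F. A. Berezin, Izv. Akad. Nauk SSSR Ser. Mat. **36** (1972) 1134; P. Li and S.-T. Yau, Commun. Math. Phys. **88** (1983) 309.

[14] E. P. Wigner, Trans. Faraday Soc. **34** (1938) 678.

[15] M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. **A16** (1977) 1782.
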